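\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{S}^1}

\title{Pervasive Algebras and Descending Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a uniform algebra on $X$ {\em pervasive} if its elements
approximate every continuous function on every closed set other than
$X$. Gorkin and O'Farrell proved that a pervasive algebra $A\ne C(X)$
with a nonconstant unimodular element $u$ has an infinite, strictly
decreasing sequence of pervasive subalgebras. We give a short proof, by
showing that the algebras $\C+u^{2n}A$ form such a sequence. The only
theorem used is the Weierstrass approximation theorem.
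\end{abstract}

\section{Introduction}

The subject of this note is the construction of pervasive subalgebras
from a unimodular function.

Let $X$ be a compact Hausdorff space, and give the algebra $C(X)$ of
continuous complex functions the supremum norm. By a {\em uniform algebra
on $X$} we mean a closed, unital, point-separating subalgebra $A$ of $C(X)$.
It is {\em proper} if $A\ne C(X)$, and {\em pervasive on $X$} if the
restriction $A|F$ is dense in $C(F)$ for each nonempty closed set
$F\ne X$. A function $u$ is {\em unimodular} if $|u|=1$ on $X$.

\medskip
Pervasive algebras go back to Hoffman and Singer \cite{HS}. The model is
the disk algebra $A(\D)$ on the unit circle $\T$, which is also maximal
among the proper closed subalgebras of $C(\T)$. Proper pervasive algebras
need not be maximal, however: one example, due to de Paepe and Wiegerinck
\cite{PW}, is $\{f\in A(\D):f(0)=f(1)\}$. Gorkin and O'Farrell
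\cite[Theorem 11]{GO} went much further. They found an infinite descending
chain of pervasive algebras inside any proper pervasive algebra $A$ that
has a nonconstant unimodular element $u$.

Their proof, the only earlier one we know, identifies more and more
characters of $A$ with a fixed point $x\in X$. The supply of characters
comes from the connectedness of the maximal ideal space, and so from the
Shilov idempotent theorem. A result on the supports of representing
measures, together with finite Blaschke products, yields unimodular
functions vanishing at these characters. The approximation on $F$ then
splits into the cases $x\in F$ and $x\notin F$, and the second case needs
the fact that $X$ is perfect.

We use the algebras $\C+u^{2n}A$ instead, and all of these steps
disappear. The algebras are pervasive because $u$ is invertible in $C(F)$,
and they are distinct because $u$ is not invertible in $A$. No characters
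or measures are involved.

\medskip
Each ingredient has a precedent. That $u$ is not invertible in $A$ is a
case of the antisymmetry of proper pervasive algebras, due to Hoffman and
Singer \cite{HS}; we prove it directly. The idea of cancelling a
unimodular factor by approximating on $F$ appears in the proof in
\cite{GO}. Algebras of the form $\C+BH^\infty$, with $B$ a Blaschke product,
and their disk algebra analogues are familiar from interpolation and
corona problems \cite{DPRS,MSW,R}. Our contribution is the observation that
algebras of this form give the whole theorem.

Section~\ref{background} contains the one lemma we need, and
Section~\ref{chains} the proof of the theorem. Section~\ref{examples}
gives two by-products, which play no part in that proof. A question is
posed at the end.

\section{Preliminaries}\label{background}

\subsection{Notation}
We write $\|f\|_F=\sup_F|f|$ and $vA=\{vf:f\in A\}$, and we identify $\C$
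with the constant functions. Note that $1/u=\overline u$ when $u$ is
unimodular.

\subsection{Unimodular Functions}

\begin{lem}[Hoffman--Singer]\label{L:conj}
Suppose that $A$ is a proper uniform algebra, pervasive on $X$, and that
$u\in A$ is unimodular and nonconstant. Then $\overline u\notin A$.
\end{lem}

\begin{proof}
Suppose $\overline u\in A$. The trigonometric polynomials are dense in
$C(\T)$, by the Weierstrass theorem, so $\psi\circ u\in A$ for every
$\psi\in C(\T)$. Choose $\psi$ equal to $0$ near one value of $u$ and
equal to $1$ near another.

Let $h$ be either $\psi\circ u$ or $1-\psi\circ u$. Then $h\in A$, and the
closed support $F$ of $h$ is not all of $X$. Given $f\in C(X)$, take
$f_k\in A$ with $f_k\to f$ uniformly on $F$. Then $hf_k\to hf$ uniformly
on $X$, so $hf\in A$. Adding over the two choices of $h$ gives $f\in A$.
Thus $A=C(X)$, a contradiction.
\end{proof}

\section{Descending Chains}\label{chains}

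\begin{thm}\label{T:main}
Suppose that $A$ is a proper uniform algebra, pervasive on $X$, and that
$u\in A$ is unimodular and nonconstant. Then each of the sets
$$A_n=\C+u^{2n}A\qquad(n=0,1,2,\ldots)$$
is a uniform algebra, pervasive on $X$, and
$$A=A_0\supsetneq A_1\supsetneq A_2\supsetneq\cdots.$$
\end{thm}

\begin{proof}
$1^\circ$. {\em $A_n$ is a uniform algebra.} Multiplication by $u^{2n}$ is
an isometry, so $u^{2n}A$ is a closed ideal of $A$. Its sum with the
one-dimensional space $\C$ is therefore a closed unital subalgebra. Given
distinct $x,y\in X$, take $f\in A$ with $f(x)=0\ne f(y)$. Then
$u^{2n}f\in A_n$ separates $x$ and $y$.

\smallskip
$2^\circ$. {\em $A_n$ is pervasive on $X$.} Let $F\ne X$ be closed and
nonempty, and let $f\in C(F)$. For $g\in A$ we have
$$\|f-u^{2n}g\|_F=\|\overline u^{\,2n}f-g\|_F,$$
and the right-hand side can be made arbitrarily small, since $A$ is
pervasive.

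\smallskip
$3^\circ$. {\em The inclusion $A_{n+1}\subseteq A_n$ is strict.} For
$k\ge0$ we have $u^k\notin u^{k+1}A$, because $\overline u\notin A$ by
Lemma~\ref{L:conj}. Hence
$$u^{2n+2}A\subsetneq u^{2n+1}A\subsetneq u^{2n}A\subseteq A_n.$$
So $u^{2n+2}A$ has codimension at least two in $A_n$, whereas it has
codimension at most one in $A_{n+1}$.
\end{proof}

In \cite{GO}, $X$ is taken to be the Shilov boundary of $A$. It is then
also the Shilov boundary of every $A_n$, since $|u^{2n}f|=|f|$. The reason
for using even powers is that $\C+uA$ may equal $A$, as it does for
$A=A(\D)$ and $u=z$.

\section{Examples}\label{examples}

\subsection{Steps of Codimension One}
Although it is not part of their statement, the chain built by Gorkin and
O'Farrell drops by one dimension at each step. If characters are allowed,
we can recover this feature too. The algebras below are like theirs, but
with the point $x\in X$ left out.

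\begin{exam}
With $A$ and $u$ as in Theorem~\ref{T:main}, there are uniform algebras
$A=B_0\supset B_1\supset\cdots$, pervasive on $X$, with $\dim(A/B_n)=n$.
\end{exam}

\begin{proof}
Take distinct points $\lambda_0,\lambda_1,\ldots$ in the open unit disk.
Each function $v_j=(u-\lambda_j)/(1-\overline{\lambda_j}u)$ is a
nonconstant unimodular element of $A$. By Lemma~\ref{L:conj} it is not
invertible, so $\phi_j(v_j)=0$ for some character $\phi_j$ of $A$, and then
$\phi_j(u)=\lambda_j$. Put
$$B_n=\{f\in A:\phi_0(f)=\cdots=\phi_n(f)\}.$$
This closed subalgebra has codimension $n$, because polynomials in $u$
take arbitrary values at $\phi_0,\ldots,\phi_n$. It contains
$\C+v_0\cdots v_nA$, which separates points and is pervasive by steps
$1^\circ$ and $2^\circ$, with $v_0\cdots v_n$ in place of $u^{2n}$.
\end{proof}

\subsection{A Lattice in the Disk Algebra}
In \cite[Subsection 3.3]{GO}, infinitely many plane domains with a common
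boundary are used to realize the lattice of subsets of
$\N=\{1,2,\ldots\}$ by pervasive algebras. A variant of step $2^\circ$ does
this on the circle. The algebras in \cite{GO} are also Dirichlet, and the
following example does not reproduce that property.

\begin{exam}
Let $a_j=1-2^{-j}$, and for $S\subseteq\N$ put
$$D_S=\{f\in A(\D): f(a_j)=f(1)\text{ for all }j\in\N\setminus S\}.$$
Each $D_S$ is a uniform algebra, pervasive on $\T$, and $S\mapsto D_S$ is
an injective lattice homomorphism into the closed subalgebras of $C(\T)$.
\end{exam}

\begin{proof}
The Blaschke products $b_N=\prod_{j>N}(a_j-z)/(1-a_jz)$ are continuous and
bounded by $1$ on $\overline\D\setminus\{1\}$, and tend to $1$ locally
uniformly there as $N\to\infty$. So $g=(1-z)b_0$ belongs to $A(\D)$, and
its only zero on $\T$ is $1$.

The closed algebra $D_S$ contains $\C+gA(\D)$. If $F\ne\T$ is closed and
nonempty, then $A(\D)|F$ is dense in $C(F)$, so the closure of $D_S|F$
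contains $\C+gC(F)$. This includes all continuous functions on $F$ that are
constant near $1$, and these are dense in $C(F)$. Thus $D_S$ is pervasive.
Taking $F$ to have two points shows that it separates points.

The function $g_j=g/(z-a_j)$ vanishes at $1$ and at each $a_k$ with
$k\ne j$, but not at $a_j$. So $g_j\in D_S$ exactly when $j\in S$, and the
map is injective. It clearly preserves intersections. To see that it takes
unions to joins, it suffices to show that $D_S$ is the closed span of
$D_\emptyset$ and $\{g_j:j\in S\}$. Let $f\in D_S$; subtracting a constant,
we may assume that $f(1)=0$. Then $fb_N\in A(\D)$ and $fb_N\to f$ uniformly,
while
$$fb_N-\sum_{j\in S,\ j\le N}\frac{(fb_N)(a_j)}{g_j(a_j)}\,g_j$$
belongs to $D_\emptyset$.
\end{proof}

\section{A Final Question}

Does every proper pervasive algebra contain a strictly smaller one on the
same space? By iteration, a positive answer would give an infinite
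descending chain without any unimodular function. The argument above does
not decide this.

\end{document}
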